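\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\title{Universal bounds in optimal prediction for reversible and self-similar Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An observer watches a process with an exponential lifetime and wants to stop after it has attained its overall maximum, but before it dies. We prove that for every real function of every stationary reversible Markov process, and more generally for every reversible Markov additive process, the optimal probability of success lies between $1/\ee=0.367\ldots$ and $\sqrt2-1=0.414\ldots$, provided the paths are c\`adl\`ag and the time of the maximum is unique. Both constants are sharp. The lower one is approached by independent observations. The upper one is attained by every symmetric L\'evy process that is not compound Poisson, which gives an analogue of Sparre Andersen's theorem for optimal stopping. For positive self-similar Markov processes that jump to zero we show, with no symmetry assumption and with jumps in both directions, that the problems of predicting the maximum and the minimum are polar to each other in the sense of convex geometry.
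\end{abstract}

\section{Introduction}
Optimal prediction asks how well the time at which a process attains its overall maximum can be imitated by a stopping time. Answers are known for Brownian motion \cite{GPS,Urusov,dTP}, for transient diffusions \cite{GHP} and for L\'evy processes drifting to $-\infty$ \cite{BvS}. Baurdoux, Kyprianou and Ott \cite{BKO} used a time change to treat positive self-similar Markov processes (pssMps) with one-sided jumps. In each case the answer comes from a computation that is tied to the model. Our aim is to find out how much of the answer is independent of the model.

We first formulate the problem. Let $X$ be a real c\`adl\`ag process with finite lifetime $\zeta$, and let $\Theta$ be the time at which it attains its supremum, possibly as a left limit. For now suppose that this time is unique. A stopping time $\tau$ is \emph{early} if $\tau<\Theta$, \emph{correct} if $\Theta\le\tau<\zeta$, and \emph{late} if $\tau\ge\zeta$. We study the probabilities of these three outcomes, and in particular
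\begin{equation}\label{problem}
V:=\sup_\tau\P[\Theta\le\tau<\zeta].
\end{equation}
Unlike the criterion $\E|\Theta-\tau|$ of \cite{GHP,BKO}, this one is unaffected by time changes. When $\zeta$ is exponential with rate $q$, the probability of being late equals $q\E[\tau\wedge\zeta]$. We are then trading the probability of a false alarm against the mean time of observation, in the spirit of \cite{Shiryaev}.

Our main result is that
\begin{equation}\label{headline}
\frac1{\ee}\le V\le\sqrt2-1
\end{equation}
whenever $X=f(J)$, where $J$ is a stationary reversible Markov process and $\zeta$ is an independent exponential time. The state space of $J$, its dimension, its mixing time and the function $f$ play no role. The bounds hold more generally for reversible Markov additive processes, and both are sharp. They follow from two sharp curves that enclose the optimal trade-off between being early and being late. The upper curve is a circle:
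\begin{equation}\label{circle}
\P[\tau\ge\Theta]^2+\P[\tau<\zeta]^2\le1\qquad\text{for every stopping time }\tau.
\end{equation}
For a symmetric L\'evy process that is not compound Poisson, every drawdown time gives equality in \eqref{circle}. Hence $V=\sqrt2-1$ for all these processes.

The circle is a special case of a duality. Let $X$ be a pssMp that jumps to zero and whose Lamperti representation is not compound Poisson, and let $\hat\Theta$ be the time of its infimum. We show that for any two stopping times
\begin{equation}\label{polar}
\P[\tau\ge\Theta]\,\P[\hat\tau\ge\hat\Theta]+\P[\tau<\zeta]\,\P[\hat\tau<\zeta]\le1.
\end{equation}
Equality holds for ratio rules of the form found in \cite{GHP,BKO}, and through \eqref{polar} each of the two prediction problems determines the other.

The closest earlier results concern the secretary problem. For i.i.d.\ observations and a long geometric or exponential horizon, the best-choice probability is $1/\ee$ \cite{Bojdecki,Porosinski}. The same constant is a lower bound for independent observations \cite{AI}, in the odds theorem \cite{Bruss}, and for the record model of \cite{Gnedin}; Markov-dependent success indicators are studied in \cite{HY}. The lower bound in \eqref{headline} carries this law over to all reversible dynamics, where one is allowed to recall the best value seen so far. Recall is essential, since no stopping time hits the maximum of a Brownian motion. For symmetric random walks, the law of the time of the maximum does not depend on the (continuous) step distribution \cite{SA}. This passes to the problem of stopping exactly at the maximum, for which trivial rules are optimal \cite{HS,Allaart}. In \eqref{problem}, by contrast, the optimal rule depends on the law of the process and the value does not. For prediction before an exponential default time in spectrally negative models, see \cite{MPM}. We are not aware of earlier versions of \eqref{headline}, \eqref{circle} or \eqref{polar}.

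The proofs compare two observers, one who reads the path forwards and one who reads it backwards. If both pass the maximum then they cross. If they use the same barrier, the converse is essentially true as well. Three of our tools are borrowed. Splitting a path at its maximum is classical \cite{GP}. Running a barrier in both directions of time underlies the switching identities for Skorokhod embeddings \cite{CW,BCGH}. Finally, the rule behind the lower bound is an embedding of Az\'ema--Yor type \cite{AY}, which we build from an obstacle problem in the manner of \cite{Rost,GOZ}.

\section{Preliminaries}
\subsection{Killed Markov additive chains}\label{chains}
Let $E$ be a standard Borel space with a $\sigma$-finite measure $\pi$, and write $\ip fg=\int fg\,\dd\pi$. Let $P$ and $\hat P$ be sub-probability kernels from $E$ to $E\times\R$ such that, for measurable $g\ge0$,
\begin{equation}\label{duality}
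\int\pi(\dd x)P(x;\dd x',\dd z)\,g(x,x',z)=\int\pi(\dd x')\hat P(x';\dd x,\dd z)\,g(x,x',-z).
\end{equation}
For a function $g$ on $E$ put $Pg(x)=\int P(x;\dd x',\dd z)g(x')$. Let $G=\sum_{n\ge0}P^n$ and $k=1-P1$, and define $\hat G$ and $\hat k$ likewise. We assume that $P^n1\to0$ and $\hat P^n1\to0$ pointwise, and that $\ip{\hat k}1=1$. Then
\begin{equation}\label{Gk}
Gk=\hat G\hat k=1,\qquad \ip1k=\ip{\hat G\hat k}k=\ip{\hat k}{Gk}=1.
\end{equation}

The associated \emph{killed Markov additive chain} starts with $S_0=0$ and $J_0$ of law $\hat k\pi$. From $(x,s)$ it is killed with probability $k(x)$, and moves to $(x',s+z)$ with probability $P(x;\dd x',\dd z)$. Let $N$ be the last index before killing and $\omega=(J_n,S_n)_{0\le n\le N}$ the path. By \eqref{duality}, for each $0\le i\le n$ the law of the states and increments on $\{N=n\}$ can be written as
\begin{multline}\label{pivot}
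\pi(\dd x_i)\,\big[\hat P(x_i;\dd x_{i-1},-\dd z_i)\cdots\hat P(x_1;\dd x_0,-\dd z_1)\,\hat k(x_0)\big]\\
\times\big[P(x_i;\dd x_{i+1},\dd z_{i+1})\cdots P(x_{n-1};\dd x_n,\dd z_n)\,k(x_n)\big].
\end{multline}
In particular the reversed path $\hat\omega=(J_{N-n},S_{N-n}-S_N)_{0\le n\le N}$ is the chain obtained by exchanging $P$ and $\hat P$. We call the chain \emph{reversible} if $P=\hat P$.

In the two basic examples $N$ is an independent geometric time, $\P[N\ge n]=\beta^n$. In the first, $J$ is a stationary chain with law $\pi_0$, $S_n=f(J_n)-f(J_0)$ and $\pi=\pi_0/(1-\beta)$. This is reversible when $J$ is. In the second, $E$ is a single point and $S$ is a random walk. This is reversible when the steps are symmetric.

A \emph{rule} is a random variable $\sigma\in\{0,\dots,N\}\cup\{\infty\}$ such that, on $\{N\ge n\}$,
\[
\P[\sigma=n\,|\,\omega]=w_n\big((J_i,S_i)_{i\le n}\big)
\]
for some measurable functions $w_n$. Thus a rule is a randomised stopping time, and $\sigma=\infty$ means that it is late. A stopping time of any filtration in which the killed chain keeps its Markov property gives a rule. We write $\theta^-$ and $\theta^+$ for the first and last maximisers of $S$. If they coincide almost surely, we say that the chain \emph{has no ties} and write $\theta$.

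For $\eta>0$, the \emph{$\eta$-perturbation} of the chain has states $(J_n,U_n)$ and additive part $S_n+\eta(U_n-U_0)$, where the $U_n$ are independent and uniform on $[0,1]$. It is a killed Markov additive chain for $\pi\otimes{\rm Leb}$, it has no ties, and it is reversible if the original chain is. A rule for either chain is a rule for the other: in one direction ignore the $U_i$, and in the other average $w_n$ over them.

\subsection{Killed Markov additive processes}\label{maps}
Let $(J,\xi)$ be a Markov process in $E\times\R$ such that, given the past up to time $t$, the law of $(J_{t+s},\xi_{t+s}-\xi_t)$ is $Q_s(J_t;\cdot)$ for some kernels $Q_s$. We assume that $J$ is stationary with law $\pi_0$, that $\xi_0=0$ and that $\xi$ is c\`adl\`ag. Killing at an independent exponential time $\zeta$ of rate $q>0$ gives a \emph{killed Markov additive process}. We call it \emph{reversible} if
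\begin{equation}\label{rev}
(J_0,J_t,\xi_t)\ \text{ has the same law as }\ (J_t,J_0,-\xi_t)\qquad\text{for all }t>0.
\end{equation}
This covers $\xi_t=f(J_t)-f(J_0)$ with $J$ reversible. It also covers symmetric L\'evy processes, for which $E$ is a point.

Fix a filtration to which the killed process is adapted and in which it keeps its Markov property. We assume that an independent uniform variable is available at time $0$. A \emph{rule} is a stopping time $\tau$ of this filtration, and we set $\tau=\infty$ whenever $\tau\ge\zeta$. Since $1_{\{\zeta\le t\}}-q(t\wedge\zeta)$ is a martingale,
\begin{equation}\label{late}
\P[\tau=\infty]=q\,\E[\tau\wedge\zeta].
\end{equation}
Put $\xi^*_t=\xi_t\vee\xi_{t-}$ for $0<t<\zeta$, with $\xi_0^*=0$ and $\xi^*_\zeta=\xi_{\zeta-}$. This function is upper semicontinuous on $[0,\zeta]$, so it has a first maximiser $\Theta^-$ and a last maximiser $\Theta^+$. If they coincide almost surely, we say that the maximum is \emph{unique} and write $\Theta$.

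Suppose that $\xi$ is a L\'evy process that is not compound Poisson; we count the zero process as compound Poisson. Then its maximum and its minimum are unique, and $\P[\xi_t=0]=0$ for almost every $t$. See Propositions VI.4 and I.15 in \cite{Bertoin}.

\subsection{The Lamperti transformation}\label{lamperti}
A pssMp of index $\alpha>0$ is a standard Markov process $X$ on $[0,\infty)$, absorbed at $0$, such that $(cX_{c^{-\alpha}t})$ started from $x$ has the law of $X$ started from $cx$. Let $\zeta$ be its hitting time of $0$. By Lamperti's theorem \cite{Lamperti}, there is a possibly killed L\'evy process $\xi$ with
\[
X_t=X_0\exp(\xi_{\varphi(t)}),\qquad\varphi(t)=\int_0^tX_s^{-\alpha}\,\dd s,\qquad t<\zeta.
\]
The killing rate of $\xi$ is positive exactly when $X$ reaches $0$ by a jump. We consider the class
\[
\mathcal C:=\{X\text{ reaches $0$ by a jump, and $\xi$ unkilled is not compound Poisson}\}.
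\]
The map $\varphi$ is an increasing homeomorphism between the lifetimes of $X$ and $\xi$. It matches the times of their extrema. It also matches the stopping times of $X$ with those of the time-changed filtration, in which $\xi$ is a killed L\'evy process; compare Section 4 of \cite{BKO}. The three outcomes are therefore the same for $X$ and for $\xi$, and we use the symbols $\zeta$, $\Theta$ and $\tau$ for both.

\section{Reformulation of problems and main results}
For any rule we have
\begin{equation}\label{dp}
\P[\Theta\le\tau<\zeta]=\P[\tau\ge\Theta]+\P[\tau<\zeta]-1,
\end{equation}
and the same holds for $\Theta^\pm$. We therefore study the pair formed by the probability of not being early and the probability of not being late.

\subsection{Predicting the maximum of a reversible process}

\begin{theorem}\label{main}
Let $(J,\xi)$ be a reversible killed Markov additive process.
\begin{enumerate}
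\item[(i)] Every rule satisfies $\P[\tau\ge\Theta^+]^2+\P[\tau<\zeta]^2\le1$.
\item[(ii)] For each $\mu\in(0,1)$ there are rules $\tau_n$ such that
\[
\lim_{n\to\infty}\P[\tau_n=\infty]=\mu\qquad\text{and}\qquad\liminf_{n\to\infty}\P[\Theta^-\le\tau_n<\zeta]\ge\mu\log(1/\mu).
\]
\end{enumerate}
In particular, if the maximum is unique then $1/\ee\le V\le\sqrt2-1$.
\end{theorem}

Neither curve can be improved at any point, even among processes with a unique maximum. This is shown for (i) in Theorem \ref{symmetric} and for (ii) in Proposition \ref{iid}. Reversibility cannot be dropped: $V=0$ for $\xi_t=t$, and $V=1$ for $\xi_t=-t$. In terms of a Bayes risk, the theorem reads as follows.

\begin{cor}\label{risk}
If the maximum in Theorem \ref{main} is unique, then for every $\gamma>0$
\[
1+\gamma-\sqrt{1+\gamma^2}\le\inf_\tau\big\{\P[\tau<\Theta]+\gamma q\,\E[\tau\wedge\zeta]\big\}\le1-\ee^{-\gamma}.
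\]
\end{cor}

Theorem \ref{main} is deduced from its discrete-time counterpart, in which the killing may depend on the state.

\begin{theorem}\label{discrete}
Consider a reversible killed Markov additive chain.
\begin{enumerate}
\item[(i)] Every rule satisfies $\P[\sigma>\theta^+]^2+\P[\sigma\le N]^2\le1$.
\item[(ii)] For all $\mu\in(0,1)$ and $\varepsilon>0$ there is a rule with $\P[\sigma=\infty]=\mu$ and
\[
\P[\theta^-\le\sigma\le N]\ge\mu\log(1/\mu)-\varepsilon.
\]
If there are no ties, the rule $\sigma_\mu$ of Lemma \ref{filling} achieves this with $\varepsilon=0$.
\end{enumerate}
\end{theorem}

\begin{rem}
A self-similar Markov process in $\R^d$ is, until it hits the origin, a time change of $J\ee^{\xi}$ for a Markov additive process with $J$ on the unit sphere \cite{ACGZ}. Suppose that this process is killed at a constant rate and satisfies \eqref{rev}, the initial direction having law $\pi_0$. Then Theorem \ref{main} applies to the time of furthest reach. Replacing $\xi$ by $-\xi$, it also applies to the time of closest reach.
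\end{rem}

\subsection{Predicting the maximum and the minimum of a pssMp}
Let $X\in\mathcal C$, with running maximum $\overline X$ and running minimum $\underline X$. Let $\mathcal D$ be the closure of the set of $(d,p)\in[0,1]^2$ such that $d\le\P[\tau\ge\Theta]$ and $p\le\P[\tau<\zeta]$ for some rule $\tau$. Define $\hat{\mathcal D}$ and $\hat V$ in the same way as $\mathcal D$ and $V$, using the time $\hat\Theta$ of the infimum over $[0,\zeta)$. For $0<K<1$ set
\[
\tau_K=\inf\{t<\zeta:X_t<K\overline X_t\},\qquad\hat\tau_K=\inf\{t<\zeta:X_t>\underline X_t/K\}.
\]

\begin{theorem}\label{dual}
Let $X\in\mathcal C$.
\begin{enumerate}
\item[(i)] Inequality \eqref{polar} holds for all rules $\tau$ and $\hat\tau$. It is an equality for $(\tau_K,\hat\tau_K)$, for every $K\in(0,1)$.
\item[(ii)] The regions $\mathcal D$ and $\hat{\mathcal D}$ are polar to each other, that is,
\[
\hat{\mathcal D}=\big\{(d',p')\in[0,\infty)^2:dd'+pp'\le1\text{ for all }(d,p)\in\mathcal D\big\},
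\]
and the same holds with $\mathcal D$ and $\hat{\mathcal D}$ exchanged.
\item[(iii)] We have $(1+V)(1+\hat V)\ge2$ and $V+\hat V\le1$.
\end{enumerate}
\end{theorem}

When $\xi$ is symmetric the two regions coincide, and this determines them.

\begin{theorem}\label{symmetric}
Let $X\in\mathcal C$ and suppose that $\xi$ is symmetric. Then $\mathcal D$ is the quarter disc $\{d,p\ge0,\ d^2+p^2\le1\}$, and the rules $\tau_K$ attain every point of the open arc. In particular $V=\sqrt2-1$. An optimal rule is $\tau_{K^*}$, where $K^*$ is any solution of
\begin{equation}\label{quantile}
\P\Big[\inf_{t<\zeta}X_t/\overline X_t<K\Big]=\frac1{\sqrt2},
\end{equation}
and such a solution exists.
\end{theorem}

By Subsection \ref{lamperti}, these two theorems are equally statements about an arbitrary killed L\'evy process that is not compound Poisson. The proofs are given in Section \ref{proofs}, and explicit cases in Section \ref{examples}.

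\section{Reduction to a discrete-time problem}
Let $(J,\xi)$ be a killed Markov additive process. For $\delta>0$ let $N=\max\{n:n\delta<\zeta\}$, and consider the sampled chain $(J_{n\delta},\xi_{n\delta})_{n\le N}$. It has $P=\ee^{-q\delta}Q_\delta$ and $\pi=\pi_0/(1-\ee^{-q\delta})$. We define the \emph{$\delta$-skeleton} separately in the two settings that we need.

For Theorem \ref{main}, the sampled chain is reversible by \eqref{rev}, and the skeleton is its $\delta$-perturbation. For Theorem \ref{dual}, where $\xi$ is a L\'evy process, the skeleton is the sampled chain itself. Its reversal has the law of the skeleton of $-\xi$. In this case we only use values of $\delta$ with $\P[\xi_{n\delta}=0]=0$ for all $n\ge1$, which excludes a null set.

In both settings the skeleton has no ties. Write $\theta_\delta$ for its maximiser, and let $\delta\to0$ along a sequence.

\begin{lem}\label{reduction}
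Almost surely, every limit point of $\delta\theta_\delta$ lies in $[\Theta^-,\Theta^+]$. Moreover, the following hold for each $\varepsilon>0$.
\begin{enumerate}
\item[(a)] For every rule $\tau$ there are rules $\sigma_\delta$ for the skeletons such that
\[
\liminf_{\delta\to0}\P[\sigma_\delta>\theta_\delta]\ge\P[\tau\ge\Theta^+],\qquad\lim_{\delta\to0}\P[\sigma_\delta\le N]=\P[\tau+\varepsilon<\zeta].
\]
\item[(b)] For any rules $\sigma_\delta$ for the skeletons there are rules $\tau_\delta$ such that, as $\delta\to0$,
\[
\P[\tau_\delta\ge\Theta^-]\ge\P[\sigma_\delta\ge\theta_\delta]-o(1),\qquad\P[\tau_\delta<\zeta]=\ee^{-q\varepsilon}\,\P[\sigma_\delta\le N].
\]
\end{enumerate}
\end{lem}

\begin{proof}
By right-continuity, $\max_{n\le N}\xi_{n\delta}$ tends to $\max\xi^*$. The perturbation is at most $\delta$, so $\xi_{\delta\theta_\delta}\to\max\xi^*$ too. By upper semicontinuity, every limit point of $\delta\theta_\delta$ maximises $\xi^*$.

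For (a), let $\sigma_\delta=\lceil(\tau+\varepsilon)/\delta\rceil$ if this is at most $N$, and $\sigma_\delta=\infty$ otherwise. The event $\{\sigma_\delta=n\}$ is known at time $n\delta$, so $\sigma_\delta$ is a rule by the Markov property. On $\{\tau\ge\Theta^+\}$ we have $\sigma_\delta>\theta_\delta$ for all small $\delta$. Also $1_{\{\sigma_\delta\le N\}}\to1_{\{\tau+\varepsilon<\zeta\}}$. Now apply Fatou's lemma and bounded convergence.

For (b), generate the perturbation and the randomisation of $\sigma_\delta$ from the uniform variable available at time $0$. Let $\tau_\delta=\delta\sigma_\delta+\varepsilon$ if this is less than $\zeta$, and $\tau_\delta=\infty$ otherwise. The equality follows from the lack of memory of $\zeta$. If $\sigma_\delta\ge\theta_\delta$, then $\tau_\delta\ge\Theta^-$ unless $\delta\theta_\delta<\Theta^--\varepsilon$. The probability of the last event tends to $0$.
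\end{proof}

\section{The discrete-time optimal stopping problem}
Throughout this section we work with a killed Markov additive chain that has no ties. We do not assume that it is reversible.

\subsection{Setting and the two observers}
Let $Y_n=\max_{i\le n}S_i-S_n$ be the drawdown. Call $n$ a \emph{record} if $S_n>S_i$ for all $i<n$; thus $0$ is a record. For a rule $\sigma$ define densities $\nu$, $R$ and $R^+$ by
\begin{align*}
\nu(x)\pi(\dd x)&=\P[\sigma\le N,\ J_\sigma\in\dd x],\\
R(x)\pi(\dd x)&=\sum_{n\ge0}\P[n\le N,\ n\text{ is a record},\ \sigma\ge n,\ J_n\in\dd x],\\
R^+(x)\pi(\dd x)&=\sum_{n\ge0}\P[n\le N,\ n\text{ is a record},\ \sigma>n,\ J_n\in\dd x].
\end{align*}
They exist and are at most $1$, because $\sum_n\P[n\le N,J_n\in\dd x]=\hat G\hat k(x)\pi(\dd x)=\pi(\dd x)$. Let $H$ be the density $R$ for the rule $\sigma\equiv\infty$, so that $R^+\le R\le H$. On $\{H>0\}$ put $r=R/H$ and $r^+=R^+/H$.

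Now let $\hat\sigma$ be a rule for the reversed path $\hat\omega$, conditionally independent of $\sigma$ given $\omega$. Quantities attached to $\hat\omega$ and $\hat\sigma$ carry a hat. The maximiser of $\hat\omega$ is $\hat\theta=N-\theta$. Put $\lambda=H\hat H\pi$.

\begin{lem}\label{split}
The measure $\lambda$ is a probability measure, and
\begin{gather*}
\P[\sigma\ge\theta,\ \hat\sigma\ge\hat\theta]=\int r\hat r\,\dd\lambda,\qquad
\P[\sigma>\theta,\ \hat\sigma>\hat\theta]=\int r^+\hat r^+\,\dd\lambda,\\
\P[\sigma+\hat\sigma\le N]=\ip\nu{G\hat\nu}.
\end{gather*}
In particular, $\P[\sigma\ge\theta]=\int r\,\dd\lambda$ and $\P[\sigma>\theta]=\int r^+\,\dd\lambda$.
\end{lem}

\begin{proof}
Let $F\ge0$ be a function of the first $i$ steps of $\omega$, and let $\phi$ be the $\pi$-density of $\E[F;\,i\le N,J_i\in\dd x]$. Let $\hat F\ge0$ be a function of the first $j$ steps of $\hat\omega$, with corresponding density $\hat\phi$. By \eqref{pivot}, $\phi(x)$ is the integral of $F$ against $i$ factors $\hat P$ starting from $x$, followed by $\hat k$. Likewise $\hat\phi(x)$ is the integral of $\hat F$ against $j$ factors $P$ followed by $k$. So \eqref{pivot} gives
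\begin{equation}\label{FF}
\E[F\hat F;\ N=i+l+j]=\ip\phi{P^l\hat\phi},\qquad l\ge0.
\end{equation}
On $\{N=i+j\}$ we have $\theta=i$ exactly when $i$ is a record of $\omega$ and $j$ is a record of $\hat\omega$. Take $l=0$ and $F=1_{\{i\text{ is a record}\}}(1-\sum_{n<i}w_n)$, choose $\hat F$ likewise, and sum over $i$ and $j$. This gives
\[
\P[\sigma\ge\theta,\ \hat\sigma\ge\hat\theta]=\ip R{\hat R}=\int r\hat r\,\dd\lambda.
\]
Replacing $\sum_{n<i}$ by $\sum_{n\le i}$ gives the second identity. For the third, take $F=w_i$ and $\hat F=\hat w_j$, and sum \eqref{FF} over $i$, $j$ and $l$. The remaining claims follow by taking one or both rules equal to $\infty$.
\end{proof}

A \emph{barrier} is a measurable function $c:E\times[0,\infty)\to[0,1]$ such that
\begin{equation}\label{barrier}
c(x,y)<1\quad\Longrightarrow\quad c(x,y')=0\ \text{ for all }y'>y.
\end{equation}
Its rule continues at time $n$ with probability $c(J_n,Y_n)$ and stops otherwise. In other words, it stops when the drawdown exceeds a level depending on the current state, and may randomise at that level.

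\begin{lem}\label{observers}
For any rules $\sigma$ and $\hat\sigma$,
\begin{equation}\label{upper}
\int r^+\hat r^+\,\dd\lambda+\ip\nu{G\hat\nu}\le1.
\end{equation}
If $\sigma$ and $\hat\sigma$ are the rules of the same barrier, applied to $\omega$ and $\hat\omega$, then
\begin{equation}\label{lower}
\int r\hat r\,\dd\lambda+\ip\nu{G\hat\nu}\ge1.
\end{equation}
\end{lem}

\begin{proof}
Since $\theta+\hat\theta=N$, the events $\{\sigma>\theta,\hat\sigma>\hat\theta\}$ and $\{\sigma+\hat\sigma\le N\}$ are disjoint. With Lemma \ref{split} this gives \eqref{upper}.

Suppose now that both rules use the barrier $c$, and that $\sigma=i<\theta$. Then $c(J_i,Y_i)<1$. At its own time $N-i$, the reversed path is in state $J_i$ and has drawdown $S_\theta-S_i$. This is strictly larger than $Y_i$, because $\theta$ is the only maximiser. By \eqref{barrier} the second observer has stopped by that time, so $\sigma+\hat\sigma\le N$. In the same way $\hat\sigma<\hat\theta$ implies $\sigma+\hat\sigma\le N$. Hence the union of $\{\sigma\ge\theta,\hat\sigma\ge\hat\theta\}$ and $\{\sigma+\hat\sigma\le N\}$ has probability one, and \eqref{lower} follows.
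\end{proof}

\subsection{A family of barrier rules}
To use \eqref{lower} we need to compute $\ip\nu{G\hat\nu}$. By \eqref{Gk} this is possible when $\nu$ is proportional to $\hat k$, that is, when the stopped state has the same law as the initial state. We now construct such rules. The second property below is the source of the constant $1/\ee$.

\begin{lem}\label{filling}
For each $\mu\in(0,1]$ there is a barrier rule $\sigma_\mu$ with the following properties.
\begin{enumerate}
\item[(a)] Its density $\nu$ equals $(1-\mu)\hat k$. In particular $\P[\sigma_\mu=\infty]=\mu$.
\item[(b)] Its density $R$ has a version $R_\mu$ such that $R_\mu\le R_t\le(t/\mu)R_\mu$ whenever $\mu\le t\le1$. Moreover, $R_1$ is a version of $H$.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{An obstacle problem.} For bounded measurable $u\ge0$ on $E\times\R$, let
\[
\mathcal Tu(x,y)=\hat k(x)+\int\hat P(x;\dd x',\dd z)\,u(x',y-z).
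\]
Put $u^{(0)}=0$ and $u^{(n+1)}(x,y)=1_{\{y>0\}}\min\{\mu,\mathcal Tu^{(n)}(x,y)\}$. These functions increase with $n$, and each is nondecreasing and left-continuous in $y$. Their limit $u=u_\mu$ is therefore nondecreasing and left-continuous in $y$, and it satisfies
\begin{equation}\label{obstacle}
u=\min\{\mu,a\},\qquad\text{where }a(x,y):=1_{\{y>0\}}\mathcal Tu(x,y)\le1.
\end{equation}
Let $g=\mu-u(\cdot,\infty)\ge0$. Letting $y\to\infty$ in \eqref{obstacle} gives $g=(\hat Pg-(1-\mu)\hat k)^+\le\hat Pg$. Hence $g\le\hat P^n1\to0$, and
\begin{equation}\label{masses}
u(\cdot,\infty)=\mu,\qquad a(\cdot,\infty)=\hat k+\mu\hat P1=\mu+(1-\mu)\hat k.
\end{equation}

\noindent\textbf{The barrier.} Let $A_x$ and $C_x$ be the measures on $[0,\infty)$ with $A_x([0,y))=a(x,y)$ and $C_x([0,y))=u(x,y)$. By \eqref{obstacle}, $C_x$ is the leftmost part of $A_x$ of mass $\mu$. So $C_x(\dd y)=c(x,y)A_x(\dd y)$, where
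\[
c(x,y)=\begin{cases}
1,&\text{if }a(x,y+)\le\mu,\\[2pt]
\dfrac{\mu-a(x,y)}{a(x,y+)-a(x,y)},&\text{if }a(x,y)<\mu<a(x,y+),\\[8pt]
0,&\text{otherwise.}
\end{cases}
\]
If $c(x,y)<1$, then $a(x,y')>\mu$ for all $y'>y$. Thus $c$ is a barrier, and we let $\sigma_\mu$ be its rule.

\medskip\noindent\textbf{Occupation measures.} The pair $(J_n,Y_n)$ is a killed Markov chain with initial law $m=\hat k\pi\otimes\delta_0$. Its kernel $\Pi$ sends $(x,y)$ to $(x',(y-z)^+)$ with probability $P(x;\dd x',\dd z)$. Put $A=\pi(\dd x)A_x(\dd y)$ and $C=\pi(\dd x)C_x(\dd y)$. For $y>0$, \eqref{duality} gives
\[
(C\Pi)(\dd x'\times[0,y))=\int_{x,z}\pi(\dd x)P(x;\dd x',\dd z)\,u(x,y+z)=\big(a(x',y)-\hat k(x')\big)\pi(\dd x').
\]
Thus $A=m+C\Pi=m+A\Pi_c$, where $\Pi_c((x,y),\cdot)=c(x,y)\Pi((x,y),\cdot)$. Iterating gives $A=\sum_{i<n}m\Pi_c^i+A\Pi_c^n$. Since $a\le1$, the $E$-marginal of $A\Pi_c^n$ has $\pi$-density at most $\hat P^n1$, which tends to $0$. Therefore
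\[
A=\sum_{n\ge0}\P[n\le N,\ \sigma_\mu\ge n,\ (J_n,Y_n)\in\cdot\,],\qquad
C=\sum_{n\ge0}\P[n\le N,\ \sigma_\mu>n,\ (J_n,Y_n)\in\cdot\,].
\]
Subtracting the $E$-marginals and using \eqref{masses} proves (a).

A time $n\ge1$ is a record exactly when $Y_{n-1}<S_n-S_{n-1}$. By the formula for $C$ and \eqref{duality}, the measure defining $R$ is therefore
\[
\hat k(x')\pi(\dd x')+\int_{x,z}\pi(\dd x)P(x;\dd x',\dd z)\,u(x,z)=\mathcal Tu(x',0)\,\pi(\dd x').
\]
So we may take $R_\mu=\mathcal Tu_\mu(\cdot,0)$. The map $\mathcal T$ is monotone, and $\mathcal T(su)\le s\mathcal Tu$ for $s\ge1$. Induction along the iterates gives $u_\mu\le u_t\le(t/\mu)u_\mu$ for $\mu\le t\le1$. Applying $\mathcal T$ once more gives the inequalities in (b). Finally, $\sigma_1=\infty$ almost surely by (a), so $R_1$ is a version of $H$.
\end{proof}

\section{Proofs of main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{discrete}]
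Suppose first that there are no ties. The paths $\omega$ and $\hat\omega$ have the same law, so the second observer can use the same rule as the first. Then $\hat r=r$, $\hat r^+=r^+$ and $\hat\nu=\nu$.

\medskip\noindent\textbf{Part (i).} Let $p=\P[\sigma\le N]=\ip\nu1$. The operator $P$ is a self-adjoint contraction of $L^2(\pi)$. Hence $G_s=\sum_ns^nP^n=(I-sP)^{-1}$ is self-adjoint and positive definite for $0<s<1$. The functions $\nu$ and $k$ are bounded and integrable, so they lie in $L^2(\pi)$. Expanding $\ip{\nu-pk}{G_s(\nu-pk)}\ge0$ gives
\[
2p\ip\nu{G_sk}\le\ip\nu{G_s\nu}+p^2\ip k{G_sk}.
\]
Let $s\uparrow1$. By monotone convergence and \eqref{Gk}, we obtain $\ip\nu{G\nu}\ge p^2$. By Lemma \ref{split} and the Cauchy--Schwarz inequality, $\int(r^+)^2\,\dd\lambda\ge\P[\sigma>\theta]^2$. Now (i) follows from \eqref{upper}.

\medskip\noindent\textbf{Part (ii).} Put $r_t=R_t/R_1$, which is defined $\lambda$-almost everywhere. By Lemma \ref{filling}(b) it is continuous in $t$, hence jointly measurable. Apply \eqref{lower} to the barrier of $\sigma_t$. Here $\ip\nu{G\nu}=(1-t)^2\ip k{Gk}=(1-t)^2$, so
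\begin{equation}\label{second}
\int r_t^2\,\dd\lambda\ge2t-t^2,\qquad0<t\le1.
\end{equation}
We turn these second moments into a first moment. By Lemma \ref{filling}(b) we have $\mu\le r_\mu\le1$, and $r_t\le\min\{1,tr_\mu/\mu\}$ for $\mu\le t\le1$. Splitting the integral at $t=\mu/r_\mu$, we get the pointwise bound
\[
\mu\int_\mu^1\frac{r_t^2}{t^2}\,\dd t
\le\frac{r_\mu^2}{\mu}\Big(\frac\mu{r_\mu}-\mu\Big)+\mu\Big(\frac{r_\mu}\mu-1\Big)
=2r_\mu-r_\mu^2-\mu.
\]
Integrate this against $\lambda$, and use Lemma \ref{split} and \eqref{second}:
\[
2\,\P[\sigma_\mu\ge\theta]\ge(2\mu-\mu^2)+\mu+\mu\int_\mu^1\Big(\frac2t-1\Big)\dd t=2\mu+2\mu\log(1/\mu).
\]
Since $\P[\sigma_\mu=\infty]=\mu$, this says that $\P[\theta\le\sigma_\mu\le N]\ge\mu\log(1/\mu)$.

\medskip\noindent\textbf{Ties.} In general, apply what has been proved to the $\eta$-perturbation. As $N$ is finite, the maximiser of the perturbed chain lies in $[\theta^-,\theta^+]$ with probability tending to one as $\eta\downarrow0$. Both parts follow.
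\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{risk}]
Apply Theorem \ref{discrete}(i) to the rules of Lemma \ref{reduction}(a), and let $\delta\to0$. This gives $\P[\tau\ge\Theta^+]^2+\P[\tau+\varepsilon<\zeta]^2\le1$. Letting $\varepsilon\downarrow0$ proves (i).

For (ii), apply Lemma \ref{reduction}(b) to the rules of Theorem \ref{discrete}(ii). We obtain rules with
\[
\P[\tau_\delta<\zeta]=\ee^{-q\varepsilon}(1-\mu),\qquad\P[\tau_\delta\ge\Theta^-]\ge\mu+\mu\log(1/\mu)-o(1).
\]
Use \eqref{dp}, and let $\delta\to0$ and then $\varepsilon\downarrow0$.

On the unit disc we have $d+\gamma p\le\sqrt{1+\gamma^2}$. With \eqref{dp} and \eqref{late}, this gives $V\le\sqrt2-1$ and the lower bound in the corollary. Taking $\mu=1/\ee$ in (ii) gives $V\ge1/\ee$. Taking $\mu=\ee^{-\gamma}$ shows that the risk is at most $1-\mu-\mu\log(1/\mu)+\gamma\mu=1-\ee^{-\gamma}$.
\end{proof}

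\begin{proof}[Proof of Theorem \ref{dual}]
We work with $\xi$. Its skeleton is a random walk, so $E$ is a point and $\lambda$ is a unit mass. With $\beta=\ee^{-q\delta}$, both $\pi$ and $G$ equal $1/(1-\beta)$, and $\nu=(1-\beta)\P[\sigma\le N]$. Let $\sigma$ be a rule for the skeleton of $\xi$. Let $\hat\sigma$ be a rule for the skeleton of $-\xi$, whose maximiser we call $\hat\theta_\delta$. Lemmas \ref{split} and \ref{observers} give
\begin{equation}\label{rwupper}
\P[\sigma>\theta_\delta]\,\P[\hat\sigma>\hat\theta_\delta]+\P[\sigma\le N]\,\P[\hat\sigma\le N]\le1,
\end{equation}
and, if the two rules use the same barrier,
\begin{equation}\label{rwlower}
\P[\sigma\ge\theta_\delta]\,\P[\hat\sigma\ge\hat\theta_\delta]+\P[\sigma\le N]\,\P[\hat\sigma\le N]\ge1.
\end{equation}

\noindent\textbf{Part (i).} Inequality \eqref{polar} follows from \eqref{rwupper} and Lemma \ref{reduction}(a), applied to $\xi$ and to $-\xi$.

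For the equality, put $b=\log(1/K)$, so that $\tau_K$ corresponds to the first time at which the drawdown of $\xi$ exceeds $b$. Let $\sigma_\delta$ be the rule of the barrier $1_{\{y\le b\}}$. Clearly $\delta\sigma_\delta\ge\tau_K$. If $\tau_K<\zeta$, there are times $s<t<\zeta$ with $\xi_s-\xi_t>b$ and $t$ arbitrarily close to $\tau_K$. By right-continuity, this inequality survives rounding $s$ and $t$ up to a fine enough grid. So $\delta\sigma_\delta\to\tau_K$, and $\P[\sigma_\delta\le N]\to\P[\tau_K<\zeta]$. Since $\delta\theta_\delta\to\Theta$, we also have
\[
\limsup_{\delta\to0}\P[\sigma_\delta\ge\theta_\delta]\le\P[\tau_K\ge\Theta].
\]
The same holds for $-\xi$. By \eqref{rwlower}, the left-hand side of \eqref{polar} is at least $1$ for $(\tau_K,\hat\tau_K)$.

\medskip\noindent\textbf{Part (ii).} Write $\mathcal D^\circ$ for the set on the right-hand side. By (i), $\hat{\mathcal D}\subset\mathcal D^\circ$. Conversely, let $(d',p')\in\mathcal D^\circ$ with $0<p'<1$. Lemma \ref{filling} gives a barrier whose rule $\hat\sigma_\delta$ for the skeleton of $-\xi$ has $\P[\hat\sigma_\delta\le N]=p'$. Let $\sigma_\delta$ be the rule of the same barrier for the skeleton of $\xi$. Along a subsequence,
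\[
\P[\sigma_\delta\ge\theta_\delta]\to d,\qquad\P[\sigma_\delta\le N]\to p,\qquad\P[\hat\sigma_\delta\ge\hat\theta_\delta]\to\hat d.
\]
By Lemma \ref{reduction}(b), $(d,p)\in\mathcal D$ and $(\hat d,p')\in\hat{\mathcal D}$. The definition of $\mathcal D^\circ$ and \eqref{rwlower} give
\[
dd'+pp'\le1\le d\hat d+pp'.
\]
As $pp'<1$, we must have $d>0$. Hence $d'\le\hat d$, and $(d',p')\in\hat{\mathcal D}$.

The rules $\tau=\infty$ and $\tau=0$ show that $\mathcal D$ contains $(1,0)$ and $(0,1)$, so $\mathcal D^\circ\subset[0,1]^2$. The set $\mathcal D^\circ$ is convex and contains $(0,1/2)$, so its points with $0<p'<1$ are dense in it. As $\hat{\mathcal D}$ is closed, $\hat{\mathcal D}=\mathcal D^\circ$. Replacing $\xi$ by $-\xi$ exchanges the two regions.

\medskip\noindent\textbf{Part (iii).} By \eqref{dp}, the maximum of $d+p$ over $\mathcal D$ is $1+V$. So $(1,1)/(1+V)$ lies in $\mathcal D^\circ=\hat{\mathcal D}$, and $1+\hat V\ge2/(1+V)$. For the second inequality, apply $st\ge s+t-1$, valid for $s,t\in[0,1]$, to both products in \eqref{polar} and use \eqref{dp}.
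\end{proof}

\begin{proof}[Proof of Theorem \ref{symmetric}]
The processes $\xi$ and $-\xi$ have the same law. By Theorem \ref{main}(i), $\mathcal D$ lies in the disc. By Theorem \ref{dual}(i), each $\tau_K$ gives a point of the circle. It remains to show that $\P[\tau_K<\zeta]$, which is the left-hand side of \eqref{quantile}, takes every value in $(0,1)$.

Let $T_b$ be the first time at which the drawdown of the unkilled process exceeds $b$. Then $\P[\tau_K<\zeta]=\E[\ee^{-qT_b}]$ for $b=\log(1/K)$. The point $0$ is regular for $(-\infty,0)$. Otherwise, by symmetry and Blumenthal's law, $\xi$ would stay at $0$ for a positive time and be compound Poisson. Thus $T_0=0$. The map $b\mapsto T_b$ is right-continuous and tends to infinity.

Now fix $b>0$ and let $T=\lim_nT_{b-1/n}$. The drawdown at $T_{b-1/n}$ is at least $b-1/n$. By quasi-left-continuity, the drawdown at $T$ is at least $b$ on $\{T<\infty\}$. The strong Markov property and regularity then give $T_b=T$ almost surely. Hence $\E[\ee^{-qT_b}]$ decreases continuously from $1$ to $0$. At the value $1/\sqrt2$, \eqref{dp} gives the success probability $\sqrt2-1$.
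\end{proof}

\begin{rem}
A weaker lower bound holds for every chain without ties, reversible or not. Use the barrier of $\sigma_{1/2}$ in both directions, and let $\hat p=\P[\hat\sigma\le N]$. Then $\ip\nu{G\hat\nu}=\hat p/2$ by \eqref{Gk}. By \eqref{lower}, the two observers are correct with probabilities at least $(1-\hat p)/2$ and $\hat p/2$. So the optimal values for a chain and for its time reversal sum to at least $1/2$. We do not know whether $1/2$ can be replaced by $2/\ee$.
\end{rem}

\section{Examples}\label{examples}
We begin by showing that the lower curve is sharp.

\begin{prop}\label{iid}
For each $\varepsilon>0$ there is a reversible killed Markov additive process with a unique maximum for which every rule satisfies
\[
\P[\Theta\le\tau<\zeta]\le\mu\log(1/\mu)+\varepsilon,\qquad\text{where }\mu=\P[\tau=\infty].
\]
The same is true in discrete time.
\end{prop}

\begin{proof}
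Let the $J_n$ be independent and uniform on $[0,1]$, with $S_n=J_n-J_0$ and $\P[N\ge n]=\beta^n$. Then $\pi(\dd x)=\dd x/(1-\beta)$ and $H(x)=(1-\beta)/(1-\beta x)$. Let $\sigma$ be a rule with $\P[\sigma=\infty]=\mu$. The variable $J_n$ is independent of $\{n\le N,\sigma\ge n\}$, so
\[
R\le(1-\beta)\sum_{n\ge0}\P[n\le N,\ \sigma\ge n]=1-\beta+\beta\mu=:\mu_\beta.
\]
Also $R\le H$. Substituting $h=H(x)$, we find
\[
\P[\sigma\ge\theta]=\ip RH\le\frac1\beta\int_{1-\beta}^1\min\{h,\mu_\beta\}\,\frac{\dd h}h\le\frac{\mu_\beta}\beta\big(1+\log(1/\mu_\beta)\big).
\]
As $\beta\uparrow1$, the right-hand side tends to $\mu+\mu\log(1/\mu)$, uniformly in $\mu$. This proves the discrete statement.

In continuous time, let $J$ take a fresh uniform value at rate $\rho$. Let $\xi_t=J_t-J_0+\eta W_t$, where $W$ is an independent Brownian motion, and use the natural filtration with randomisation. This process is reversible and its maximum is unique. The values of $J$ seen before $\zeta$ form the chain above, with $\beta=\rho/(\rho+q)$. Given that chain, the holding times are independent exponential variables of rate $\rho+q$. So the index $\sigma$ of the holding interval containing $\tau$ is a rule for the chain. With probability tending to one as $\eta\downarrow0$, $\Theta$ lies in the closure of the interval with index $\theta$. On that event $\tau\ge\Theta$ implies $\sigma\ge\theta$. It remains to take $\rho$ large and then $\eta$ small.
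\end{proof}

In the next two examples the optimal ratio can be computed.

\begin{cor}
Let $X$ be a pssMp whose Lamperti representation is a standard Brownian motion killed at rate $q>0$. Then $K^*=(\sqrt2-1)^{1/\sqrt{2q}}$.
\end{cor}

\begin{proof}
The drawdown is a reflecting Brownian motion, so $\E[\ee^{-qT_b}]=1/\cosh(b\sqrt{2q})$. This equals $1/\sqrt2$ when $\ee^{-b\sqrt{2q}}=\sqrt2-1$.
\end{proof}

For $\alpha=2$ and $q=1/2$, $X$ is a two-dimensional Bessel process killed at rate $1/(2X_t^2)$. One then stops when $\overline X_t/X_t$ exceeds the silver ratio $1+\sqrt2$. This is a counterpart, for our criterion, of the golden ratio rule of \cite{GHP}.

\begin{cor}
Let $X$ be a symmetric Cauchy process started from $x>0$ and sent to $0$ when it first becomes negative. Then
\[
\P[\tau_K<\zeta]=\sqrt K,\qquad\P[\tau_K\ge\Theta]=\sqrt{1-K}.
\]
In particular, it is optimal to stop when $X$ first falls below half of its running maximum.
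\end{cor}

\begin{proof}
The Lamperti representation of $X$ has characteristic exponent proportional to $z\coth(\pi z)$; see \cite{CC,KP}. It is symmetric and killed, so Theorem \ref{symmetric} applies, and we only need the first formula.

Let $Z$ be the unkilled Cauchy process, and take $\varepsilon>0$ with $K(1+\varepsilon)<1$. Run $Z$ in stages. A stage that starts from $v$ lasts until $Z$ leaves $[K(1+\varepsilon)v,(1+\varepsilon)v]$. An upward exit starts a new stage, and $T$ is the time of the first downward exit. During a stage the running maximum lies in $[v,(1+\varepsilon)v]$, so
\[
\P[\tau_K<\zeta]\le\P[Z_T>0]\le\P[\tau_{K(1+\varepsilon)}<\zeta].
\]
By \cite{BGR}, the exit position from $[K,1]$, starting at $v$, has a density proportional to $((K-y)(1-y))^{-1/2}(v-y)^{-1}$ on $y<K$. By scaling and the strong Markov property, $\P[Z_T>0]$ is the fraction of this mass that lies in $(0,K)$ when $v=1/(1+\varepsilon)$. As $\varepsilon\downarrow0$, this fraction tends to
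\[
\int_0^K\frac{\dd y}{(K-y)^{1/2}(1-y)^{3/2}}\bigg/\int_{-\infty}^K\frac{\dd y}{(K-y)^{1/2}(1-y)^{3/2}}=\sqrt K,
\]
because a primitive of the integrand is proportional to $((K-y)/(1-y))^{1/2}$. We saw in the proof of Theorem \ref{symmetric} that $\P[\tau_K<\zeta]$ is continuous in $K$, and the claim follows.
\end{proof}

Removing the killing gives a sharp inequality for records. In the symmetric case it is a distribution-free version of the inequality $\E[\max_{t\le\tau}W_t]\le\sqrt{\E\tau}$ of Dubins and Schwarz \cite{DS} for Brownian motion.

\begin{cor}
Let $S$ be a random walk whose steps have an atomless law and take both signs. Let $L_n$ and $\hat L_n$ be the numbers of records of $S$ and of $-S$ among the times $0,\dots,n-1$. For all integrable stopping times $\sigma$ and $\hat\sigma$,
\[
\E[L_\sigma]\,\E[\hat L_{\hat\sigma}]\le\E[\sigma]+\E[\hat\sigma].
\]
Equality holds when $\sigma$ and $\hat\sigma$ are the first times at which the drawdowns of $S$ and of $-S$ exceed a common level $b\ge0$. For symmetric steps, $\E[L_\sigma]\le\sqrt{2\,\E[\sigma]}$, with equality at every such drawdown time.
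\end{cor}

\begin{proof}
Kill the walk at an independent time with $\P[N\ge n]=\beta^n$. Put $\ell=\E\sum_{n<\sigma}\beta^n1_{\{n\text{ is a record}\}}$, and define $\hat\ell$ likewise. Then $R^+=(1-\beta)\ell$ and $\P[\sigma\le N]=\E[\beta^\sigma]$, so \eqref{upper} reads
\[
(1-\beta)\,\ell\,\hat\ell\le1-\E[\beta^\sigma]\,\E[\beta^{\hat\sigma}].
\]
Divide by $1-\beta$ and let $\beta\uparrow1$. Drawdown times are integrable because the steps take both signs. They never stop at a record, so for them $r=r^+$ and $\hat r=\hat r^+$, and \eqref{lower} gives equality.
\end{proof}

\begin{rem}
State-dependent killing in Theorem \ref{discrete} covers transient walks with no external horizon. Consider the random walk on any transient weighted graph, observed at its visits to a finite set $B$. This is a reversible killed chain, in which $k(x)$ is the probability of never returning to $B$ and $k\pi$ is the normalised equilibrium measure of $B$. Start the walk from that measure, and let $f$ be any function on $B$. For each $\varepsilon>0$ there is a rule that, with probability at least $1/\ee-\varepsilon$, stops at a visit to $B$ by which the walk has already seen the largest value of $f$ that it will ever see.
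\end{rem}

\end{document}
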